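\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf Characterizing freeness of hyperplane arrangements\\
by one value of the characteristic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Example}[Def]{Example}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\cone}{\mathbf{c}}
\newcommand{\decone}{\mathbf{d}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\codim}{\operatorname{codim}}
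\newcommand{\owari}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}
\maketitle

\begin{abstract}
We compare the characteristic polynomial of a hyperplane arrangement with
that of its restricted multiarrangement. When the latter is free, we prove a
sharp inequality between them, in every dimension and without tameness.
Freeness of the arrangement is then characterized by any one Betti number
$b_r$ with $r\geq 2$, or by one value of the characteristic polynomial, such
as the number of chambers. When the restricted multiarrangement is not free,
we show that the inequality can fail, and we give a sharp correction term in
the locally free case. As an application, the extended Shi and Catalan
arrangements have the fewest chambers among all deformations of a Weyl
arrangement with the same multiplicities.
\end{abstract}

\section{Introduction}

Let $\calA$ be an essential arrangement in $\bbK^{\ell+1}$ $(\ell\geq 2)$ and
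$(\calA'',\bfk)$ the multiarrangement obtained by restricting $\calA$ to a
hyperplane $H_0\in\calA$. Write the reduced characteristic polynomial of
$\calA$ and the characteristic polynomial of $(\calA'',\bfk)$ as
$$
\chi_0(\calA,t)=\sum_{r=0}^\ell(-1)^rb_r\,t^{\ell-r},\qquad
\chi(\calA'',\bfk,t)=\sum_{r=0}^\ell(-1)^r\sigma_r\,t^{\ell-r}.
$$
By theorems of Ziegler and Terao, a free arrangement with exponents
$(1,d_1,\dots,d_\ell)$ has the following two properties.
\begin{itemize}
\item[(1)] $(\calA'',\bfk)$ is free with multiexponents $(d_1,\dots,d_\ell)$.
\item[(2)] $\chi_0(\calA,t)=(t-d_1)\cdots(t-d_\ell)$.
\end{itemize}
Property (1) alone does not imply freeness, and the problem is how much of (2)
has to be added to it.

Yoshinaga \cite{yos} showed that for $\ell=2$ the single value $t=0$ is
enough, because $\chi_0(\calA,0)-d_1d_2$ is the dimension of the cokernel of
Ziegler's restriction map. For $\ell\geq3$ he used local freeness along $H_0$
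in place of (2). Schulze \cite{sch} proved that (1) and (2) imply freeness if
$\ell=3$ or under a tameness hypothesis. Abe and Yoshinaga \cite{ay} proved in
all dimensions that
$$
\delta:=b_2-\sigma_2\geq0,
$$
and that (1) together with $\delta=0$ characterizes freeness. Abe
\cite{abe-eta} then asked how $b_r$ and $\sigma_r$ compare for $r\geq3$.
Assuming that both $\calA$ and $(\calA'',\bfk)$ are tame, he proved that
$b_r\geq\sigma_r$ and that it suffices to check (2) at $t=-1$. See
\cite{abe-tame} for further results in the tame case.

In \S\ref{sec:free} we remove tameness and extend the numerical criterion of
\cite{yos} to all dimensions. Let $m\geq1$ be an integer with $\bfk(X)\geq m$
for all $X\in\calA''$; one can always take $m=1$. Under (1) alone we prove
\begin{equation}\label{eq:intro}
(-1)^\ell\chi_0(\calA,t)\ \geq\ \prod_{i=1}^\ell(d_i-t)+\delta\,(m-t)^{\ell-2}
\qquad(t\leq m),
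\end{equation}
and this holds even coefficientwise in $m-t$. Consequently, given (1), each of
the following conditions characterizes freeness (Theorem \ref{thm:main}).
\begin{itemize}
\item[(2a)] The equality (2) holds at one real number $t<m$.
\item[(2b)] $b_r=\sigma_r$ for one index $r$ with $2\leq r\leq\ell$.
\end{itemize}
For example, $\calA$ is free if and only if (1) holds and
$b_\ell=d_1\cdots d_\ell$. The case $r=2$ of (2b) is the theorem of \cite{ay},
which we use. For all $\ell$ and $m$ some non-free arrangement attains the
bound (\ref{eq:intro}), and for $\ell\geq3$ the endpoint $t=m$ cannot be
allowed in (2a).

One would like to drop (1) as well and prove $b_r\geq\sigma_r$ for every
arrangement. In \S\ref{sec:nonfree} we show that this is false for all
$3\leq r\leq\ell$ (Theorem \ref{thm:counter}). However, (\ref{eq:intro})
survives with an explicit correction term whenever $(\calA'',\bfk)$ is locally
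free, which is automatic for $\ell=3$ (Proposition \ref{prop:locfree}). The
counterexample attains the corrected bound. In \S\ref{sec:app} we apply the
results to deformations of Coxeter arrangements.

The main step is in \S\ref{sec:zeros}. We compute $|\chi_0(\calA,m)|$ as the
number of zeros of a general logarithmic $1$-form, and show that the equations
of these zeros, restricted to $H_0$, lie in a complete intersection of degrees
$d_i-m$. The complexes we use are variants of the $\eta$-complexes of
\cite{st,abe-eta}, and their zeroth homology is a variant of the logarithmic
ideal of \cite{cdfv}. The argument is a homological form of the residue theorem
(cf.\ \cite{gh}). Local cohomology of $\eta$-complexes and zeros of logarithmic
forms were recently used by Cai, Chen, Zeng and Zhang \cite{cczz} to study
Solomon-Terao algebras of non-tame arrangements. Their comparison of ideals
bounds an algebra from below by a number of zeros, whereas we need a bound in
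the opposite direction.

\section{Preliminaries}

The field $\bbK$ has characteristic $0$, and our general reference is
\cite{ot}. The characteristic polynomial of a finite set $\calB$ of affine
hyperplanes is
\begin{equation}\label{eq:whitney}
\chi(\calB,t)=\sum_{\calB'\subset\calB,\ \bigcap\calB'\neq\emptyset}
(-1)^{\sharp\calB'}\,t^{\dim\bigcap\calB'}.
\end{equation}
Arrangements are central unless they are called affine. We write $L_\calB$ for
the intersection lattice. For $Y\in L_\calB$, we write $\calB_Y$ for the set of
hyperplanes containing $Y$, $\calB_Y/Y$ for the essential arrangement that it
induces modulo $Y$, and $\calB^Y$ for the restriction of $\calB$ to $Y$. The
Hilbert series of a graded module $M$ is denoted by $P(M,x)$, and contraction
with a $1$-form $\omega$ by $\iota_\omega$.

\begin{Def}
For a multiarrangement $(\calB,\bfk)$ in $\bbK^n$ with defining linear forms
$\alpha_H$, put
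$$
D^p(\calB,\bfk)=\Bigl\{\theta\in{\textstyle\bigwedge^p}\Der\ \Big|\
\iota_{d\alpha_H}\theta\in\alpha_H^{\bfk(H)}{\textstyle\bigwedge^{p-1}}\Der,
\ \forall H\in\calB\Bigr\},
$$
where $\Der$ is the module of polynomial vector fields, graded by the degree
of the coefficients. If $\bfk\equiv1$ we write $D^p(\calB)$.
\end{Def}

We recall some standard facts \cite{zie,atw}. The modules $D^p$ are reflexive,
$D^n$ is free on one generator of degree $\sum_H\bfk(H)$, and
$D^{n-1}\cong\Hom(D^1,D^n)$. The multiarrangement is {\bf free} if $D^1$ is a
free module, and the degrees of a basis are then the {\bf multiexponents}. In
this case $D^p=\bigwedge^pD^1$ is free, and so is every localization
$(\calB_Y,\bfk)$. We call $(\calB,\bfk)$ {\bf locally free} if
$(\calB_Y,\bfk)$ is free for all $Y\neq0$. Multiarrangements of rank two are
free, so those in $\bbK^3$ are locally free.

\begin{Thm}\label{thm:st}
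{\normalfont \cite{st,atw}}
The series
$$
\Psi(\calB,\bfk;x,t)=\sum_{p=0}^nP(D^p(\calB,\bfk),x)\,(t(x-1)-1)^p
$$
is a polynomial in $x$ and $t$. Put
$$
\chi(\calB,\bfk,t):=(-1)^n\Psi(\calB,\bfk;1,t)
=\sum_r(-1)^r\sigma_r(\calB,\bfk)\,t^{n-r}.
$$
This polynomial equals $\chi(\calB,t)$ if $\bfk\equiv1$, equals
$\prod_i(t-d_i)$ if $(\calB,\bfk)$ is free with multiexponents $(d_i)$, and is
multiplicative on products. Moreover,
\begin{equation}\label{eq:locglob}
\sigma_r(\calB,\bfk)=\sum_{Y\in L_\calB,\ \codim Y=r}\sigma_r(\calB_Y/Y,\bfk).
\end{equation}
\end{Thm}

From now on $\calA$ is an essential arrangement in $V=\bbK^{\ell+1}$ with
$\ell\geq2$, and $H_0=\{z_0=0\}\in\calA$. Put $S=\bbK[z_0,\dots,z_\ell]$,
$\frm=(z_0,\dots,z_\ell)$ and $\bar S=S/z_0S$. Let $\calA''=\calA^{H_0}$. For
$X\in\calA''$ choose a defining linear form $\alpha_X\in\bbK[z_1,\dots,z_\ell]$.
The hyperplanes $H\in\calA$ with $H\cap H_0=X$ have equations
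$\alpha_X-cz_0=0$ with distinct constants $c$. Let $Q_X$ be the product of
these linear forms, and put $\bfk(X)=\deg Q_X$. The pair $(\calA'',\bfk)$ is the
{\bf restricted multiarrangement}.

The affine arrangement $\decone\calA$ induced on $\{z_0=1\}$ has characteristic
polynomial $\chi_0(\calA,t)=\chi(\calA,t)/(t-1)$. With $b_r$, $\sigma_r$ and
$\delta$ as in the introduction, we put
$$
\Delta(t):=(-1)^\ell\bigl(\chi_0(\calA,t)-\chi(\calA'',\bfk,t)\bigr)
=\sum_{r=2}^\ell(b_r-\sigma_r)(-t)^{\ell-r}.
$$
The sum starts at $r=2$ because $b_0=\sigma_0=1$ and
$b_1=\sigma_1=\sharp\calA-1$.

\begin{Thm}\label{thm:ay}
{\normalfont (i) \cite{ter-fact,zie}} If $\calA$ is free, then
$(\calA'',\bfk)$ is free and $\Delta(t)=0$.

\noindent
{\normalfont (ii) \cite[Theorem 5.1]{ay}} We always have $\delta\geq0$. If
$(\calA'',\bfk)$ is free and $\delta=0$, then $\calA$ is free.
\end{Thm}

Let $D_0^p=\{\theta\in D^p(\calA)\mid\iota_{dz_0}\theta=0\}$. Explicitly,
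$D_0^p$ consists of those $\theta\in\bigwedge^p(\bigoplus_{i\geq1}S\partial_i)$
for which $\iota_{d\alpha_X}\theta$ is divisible by $Q_X$ for every $X$. In
particular $D_0^0=S$, and $D_0^\ell$ is free of rank one. Reduction modulo
$z_0$ gives Ziegler's {\bf restriction map} $D_0^p\rightarrow D^p(\calA'',\bfk)$.

\begin{Lemma}\label{lem:limits}
For every integer $m$,
\begin{align*}
\lim_{x\to1}\ (1-x)\sum_{p=0}^\ell(-x^{-m})^pP(D_0^p,x)
&=(-1)^\ell\chi_0(\calA,m),\\
\lim_{x\to1}\ \sum_{p=0}^\ell(-x^{-m})^pP(D^p(\calA'',\bfk),x)
&=(-1)^\ell\chi(\calA'',\bfk,m).
\end{align*}
\end{Lemma}

\pf
Put $y=t(x-1)-1$. The substitution $t=(1-x^{-m})/(x-1)$ turns $y$ into
$-x^{-m}$, and this $t$ tends to $m$ as $x\to1$. So the second formula follows
from Theorem \ref{thm:st}.

Let $E$ be the Euler vector field. For $\theta\in D^p(\calA)$, the element
$\eta=z_0^{-1}\iota_{dz_0}\theta$ lies in $D_0^{p-1}$, and
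$\theta-E\wedge\eta\in D_0^p$. Hence $D^p(\calA)=D_0^p\oplus E\wedge D_0^{p-1}$.
Since $1+xy=(1-x)(1-tx)$, we get
$$
\Psi(\calA;x,t)=(1-tx)\Psi_0(x,t),\qquad
\Psi_0(x,t):=(1-x)\sum_pP(D_0^p,x)y^p.
$$
Comparing the coefficients of $t^0,t^1,\dots$ in turn shows that $\Psi_0$ is a
polynomial in $x$ and $t$. Setting $x=1$ gives
$\Psi_0(1,t)=(-1)^\ell\chi_0(\calA,t)$, and the same substitution proves the
first formula.
\owari

\section{Zeros of a logarithmic form}
\label{sec:zeros}

Fix an integer $m\geq1$ with $m\leq\bfk(X)$ for all $X\in\calA''$. Freeness and
all the numbers we consider are unchanged by field extension, so in this
section we assume that $\bbK$ is algebraically closed. For $g=(g_X)$ in the
vector space $\Gamma=\bigoplus_{X\in\calA''}S_{\bfk(X)-m}$, put
$$
\omega=\sum_{X\in\calA''}g_X\frac{d\alpha_X}{Q_X}.
$$
If $\theta\in D_0^p$, then $\eta=Q_X^{-1}\iota_{d\alpha_X}\theta$ lies in
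$D_0^{p-1}$. Indeed $\iota_{d\alpha_X}\eta=0$, and for $X'\neq X$ the element
$Q_X\iota_{d\alpha_{X'}}\eta=-\iota_{d\alpha_X}\iota_{d\alpha_{X'}}\theta$ is
divisible by $Q_{X'}$, which is prime to $Q_X$. Thus $\iota_\omega$ maps $D_0^p$
to $D_0^{p-1}$, lowering degrees by $m$. The same argument applies to the
reduction $\bar\omega$ of $\omega$ modulo $z_0$. We obtain two complexes
\begin{align*}
C&:\ 0\to D_0^\ell\to\cdots\to D_0^1\to S\to0,\\
\bar C&:\ 0\to D^\ell(\calA'',\bfk)\to\cdots\to D^1(\calA'',\bfk)\to\bar S\to0,
\end{align*}
and the restriction map is a chain map $C\to\bar C$. Write $H_0(C)=S/J$ and
$H_0(\bar C)=\bar S/J''$. Let $Z\subset\bbP^\ell$ be the zero set of $J$.

\begin{Lemma}\label{lem:generic}
For general $g\in\Gamma$, the set $Z$ is finite and meets no hyperplane of
$\calA$.
\end{Lemma}

\pf
Let $v\in V\setminus\{0\}$, and let $W$ be the smallest element of $L_\calA$
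containing $v$. The localization $D_v$ of $D_0^1$ at $v$ consists of the vector
fields $\theta=\sum_{i\geq1}f_i\partial_i$ such that all $f_i$ and all
$\theta(\alpha_X)/Q_X$ are regular at $v$. For $\theta\in D_v$ put
$$
\varphi(\theta)=\Bigl(\frac{\theta(\alpha_X)}{Q_X}(v)\Bigr)_{X\in\calA''}.
$$
Then $[v]\in Z$ if and only if $\sum_Xg_X(v)\varphi(\theta)_X=0$ for all
$\theta\in D_v$. The values $g_X(v)$ can be prescribed arbitrarily, so this
imposes $c(v):=\dim\varphi(D_v)$ independent linear conditions on $g$. We claim
that
$$
c(v)\geq\ell\ \mbox{ if }W=V,\qquad c(v)\geq\dim W\ \mbox{ if }W\neq V.
$$

Regard $w\in W\cap H_0$ as a constant vector field. If $Q_X(v)=0$, then a factor
$\alpha_X-cz_0$ of $Q_X$ vanishes on $W$, so $\alpha_X(w)=0$. Hence $w\in D_v$,
and $\varphi(w)_X=0$ for these $X$. For the other $X$ we have
$\varphi(w)_X=\alpha_X(w)/Q_X(v)$. Since $\calA$ is essential, $\varphi$ is
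injective on $W\cap H_0$. This proves the claim if $W=V$ or $W\subset H_0$.

In the remaining case we may assume $z_0(v)=1$. Put
$\theta_v=\sum_{i\geq1}(z_i-z_i(v)z_0)\partial_i$, so that
$\theta_v(\alpha_X)=\alpha_X-\alpha_X(v)z_0$. If $Q_X(v)=0$, this is the only
linear factor of $Q_X$ that vanishes at $v$. Hence $\theta_v\in D_v$, and
$\varphi(\theta_v)_X\neq0$ for these $X$. There is at least one such $X$, as
$W\neq V$. So $\varphi(\theta_v)\notin\varphi(W\cap H_0)$, and the claim follows.

The points $[v]$ with a given $W$ form a variety of dimension $\dim W-1$.
Therefore the pairs $([v],g)$ with this $W$ and with $[v]\in Z$ form a set of
dimension less than $\dim\Gamma$ if $W\neq V$, and at most $\dim\Gamma$ if
$W=V$. Projecting to $\Gamma$ proves the lemma.
\owari

We fix such a $g$. Let $I$ be the saturation of $J$, so that
$I/J=\rmH^0_\frm(S/J)$, and let $\bar I$ be the image of $I$ in $\bar S$.

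\begin{Lemma}\label{lem:count}
The modules $H_i(C)$ $(i>0)$ and $H_i(\bar C)$ $(i\geq0)$ are finite
dimensional, and
$$
\dim\bar S/\bar I=(-1)^\ell\chi_0(\calA,m),\qquad
\sum_i(-1)^i\dim H_i(\bar C)=(-1)^\ell\chi(\calA'',\bfk,m).
$$
\end{Lemma}

\pf
For $\theta\in D_0^1$ and $\eta\in D_0^p$ we have $\theta\wedge\eta\in D_0^{p+1}$
and
$$
\iota_\omega(\theta\wedge\eta)+\theta\wedge\iota_\omega\eta
=(\iota_\omega\theta)\,\eta .
$$
So $J$ annihilates the homology of $C$, and in the same way $J''$ annihilates
that of $\bar C$. The ideal $J''$ contains the image of $J$, which has no zero
in $\bbP(H_0)$. Hence all $H_i(\bar C)$ are finite dimensional.

If $[v]\in Z$, no hyperplane of $\calA$ contains $v$. The localization of $C$ at
$v$ is then the Koszul complex on $\ell$ functions whose zero set has
codimension $\ell$, so it is exact in positive degrees. Hence $H_i(C)$ is
supported at the origin for $i>0$.

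It follows that $\sum_p(-x^{-m})^pP(D_0^p,x)$ differs from $P(S/I,x)$ by a
Laurent polynomial. Since $I$ is saturated and $Z$ misses $\bbP(H_0)$, the
element $z_0$ is not a zero divisor on $S/I$. Thus
$(1-x)P(S/I,x)=P(\bar S/\bar I,x)$. Both formulas now follow from Lemma
\ref{lem:limits}.
\owari

The image of $J$ in $\bar S$ lies in $J''$. The point is to control the image
of the larger ideal $I$. Define
\begin{equation}\label{eq:nu}
\nu=\nu(\calA'',\bfk):=
\sum_{\substack{0\leq q\leq p\leq\ell-1\\ p-q\ \mathrm{even}}}
\dim\rmH^q_\frm\bigl(D^p(\calA'',\bfk)\bigr).
\end{equation}
This number depends only on the restricted multiarrangement. If
$(\calA'',\bfk)$ is locally free, the modules $D^p(\calA'',\bfk)$ are locally
free away from the origin, so $\nu$ is finite. If $(\calA'',\bfk)$ is free, they
have depth $\ell$, so $\nu=0$.

\begin{Thm}\label{thm:key}
We have $\Delta(m)\geq-\nu$. If $(\calA'',\bfk)$ is free, then
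$\bar I\subset J''$ and
$$
\Delta(m)=\dim J''/\bar I\geq0 .
$$
\end{Thm}

\pf
For a bounded complex $F$ of $S$-modules, let $\bbH^j(F)$ be the $j$-th
cohomology of the tensor product of $F$ with the \v Cech complex on
$z_0,\dots,z_\ell$, where $F_p$ is placed in cohomological degree $-p$. Two
spectral sequences converge to $\bbH^\bullet(F)$. In total degree $q-p$, the
first has the terms $\rmH^q_\frm(H_p(F))$ and the second has the terms
$\rmH^q_\frm(F_p)$.

For $F=C$ and $F=\bar C$, Lemma \ref{lem:count} gives $\rmH^q_\frm(H_p(F))=0$
whenever $p,q>0$. So the first spectral sequence yields natural isomorphisms
$$
\bbH^0(C)=I/J,\qquad \bbH^{-i}(\bar C)=H_i(\bar C)\quad(i\geq0).
$$
In particular $\bbH^0(C)\to\bbH^0(\bar C)$ is the reduction map
$I/J\to\bar S/J''$.

Let $F'\subset F$ be the subcomplex obtained by omitting the term $F_\ell$.
There is an exact sequence, natural in $F$,
$$
\rmH_\frm^{\ell+j-1}(F_\ell)\longrightarrow\bbH^j(F')\longrightarrow
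\bbH^j(F)\longrightarrow\rmH_\frm^{\ell+j}(F_\ell).
$$
Since $C_\ell\cong S$ has depth $\ell+1$, the map $\bbH^0(C')\to\bbH^0(C)$ is
surjective. Since $\bar C_\ell\cong\bar S$ has depth $\ell$, the map
$\bbH^j(\bar C')\to\bbH^j(\bar C)$ is injective for $j=0$ and bijective for
$j<0$. The square
$$
\begin{array}{ccc}
\bbH^0(C')&\twoheadrightarrow&I/J\\
\downarrow&&\downarrow\\
\bbH^0(\bar C')&\hookrightarrow&\bar S/J''
\end{array}
$$
commutes. Hence the image of $I$ in $\bar S/J''$ lies in $\bbH^0(\bar C')$.
Put $h_i=\dim\bbH^{-i}(\bar C')$. Then
$$
\dim\bar S/\bar I\ \geq\ \dim\bar S/J''-h_0
=\sum_{i\geq0}(-1)^i\dim H_i(\bar C)-\sum_{i\geq0}(-1)^ih_i .
$$
By Lemma \ref{lem:count}, this says $\Delta(m)\geq-\sum_{i\geq0}(-1)^ih_i$. The
second spectral sequence for $\bar C'$ gives
$$
h_i\leq\sum_{p\leq\ell-1}\dim\rmH^{p-i}_\frm(D^p(\calA'',\bfk)).
$$
Summing over even $i\geq 0$, we obtain $\Delta(m)\geq-\nu$.

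If $(\calA'',\bfk)$ is free, the last estimate gives $h_i=0$ for all $i\geq0$.
Then $\bar I\subset J''$, and $H_i(\bar C)=0$ for $i>0$. By Lemma
\ref{lem:count}, $\Delta(m)=\dim\bar S/\bar I-\dim\bar S/J''$.
\owari

\begin{Rem}
\normalfont
In the free case, $\iota_{\bar\omega}$ maps the cokernel of the restriction map
$D_0^1\to D^1(\calA'',\bfk)$ onto $J''/\bar I$. So $\Delta(m)$ is the dimension
of a quotient of this cokernel. For $\ell=2$ the quotient is the whole cokernel,
by \cite[Theorem 3.2]{yos}. For $\ell\geq3$ the cokernel itself need not be
finite dimensional.
\end{Rem}

\section{Freeness in $\bbK^{\ell+1}$}
\label{sec:free}

We keep the integer $m$ of \S\ref{sec:zeros}. For polynomials $f$ and $f'$ in
$t$, write $f\succeq f'$ if $f-f'$ has nonnegative coefficients as a polynomial
in $m-t$.

Let $Y\in L_{\calA''}$ have codimension $r$ in $H_0$. Then $\calA_Y/Y$ is an
essential arrangement in dimension $r+1$, and its restricted multiarrangement on
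$H_0/Y$ is $(\calA''_Y/Y,\bfk)$. Let $\Delta_Y(t)$ be the polynomial $\Delta$ of
this arrangement, with $\Delta_Y=0$ for $r\leq1$. Sort the terms of
(\ref{eq:whitney}) for $\decone\calA$ by the direction of the affine subspace
$\bigcap\calB'$. This shows that $b_r$ is the sum of the numbers $b_r$ of the
arrangements $\calA_Y/Y$ with $\codim_{H_0}Y=r$ (cf.\ \cite{ay}). Together with
(\ref{eq:locglob}), we get
\begin{equation}\label{eq:gamma}
\Delta(t)=\sum_{Y\in L_{\calA''}}\Delta_Y(0)\,(-t)^{\dim Y}.
\end{equation}
The next lemma moves the center of this expansion from $0$ to $m$.

\begin{Lemma}\label{lem:conv}
Put $\psi_Y(t)=(-m)^{\dim Y}\chi(\calA^Y,t/m)$. Then
$$
\Delta(t)=\sum_{Y\in L_{\calA''}}\Delta_Y(m)\,\psi_Y(t)
\qquad\mbox{and}\qquad
\psi_Y(t)\succeq(m-t)^{\dim Y}.
$$
\end{Lemma}

\pf
Applying (\ref{eq:gamma}) to $\calA_Y/Y$ gives
$$
\Delta_Y(m)=\sum_{Y'\supset Y}\Delta_{Y'}(0)(-m)^{\dim Y'-\dim Y}.
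$$
By M\"obius inversion, $\sum_{Y\subset Y'}\chi(\calA^Y,u)=u^{\dim Y'}$. Hence
$$
\sum_Y\Delta_Y(m)\psi_Y(t)
=\sum_{Y'}\Delta_{Y'}(0)(-m)^{\dim Y'}(t/m)^{\dim Y'}=\Delta(t).
$$

For the second assertion put $s=(m-t)/m$. As $\calA^Y$ is essential, it suffices
to show that $(-1)^n\chi(\calB,1-s)-s^n$ has nonnegative coefficients for every
essential arrangement $\calB$ in $\bbK^n$. If $\sharp\calB=n$, this polynomial
is zero. Otherwise there is $H\in\calB$ such that $\calB\setminus\{H\}$ is
essential. The restriction $\calB^H$ is essential too, and
$$
(-1)^n\chi(\calB,u)=(-1)^n\chi(\calB\setminus\{H\},u)+(-1)^{n-1}\chi(\calB^H,u).
$$
We conclude by induction on $\sharp\calB$.
\owari

\begin{Prop}\label{prop:locfree}
If $(\calA'',\bfk)$ is locally free, then
$$
\Delta(t)\succeq\delta\,(m-t)^{\ell-2}-\nu .
$$
\end{Prop}

\pf
For $\ell=2$ we have $\Delta(t)=\delta$, so let $\ell\geq3$. If $Y\neq0$, then
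$(\calA''_Y/Y,\bfk)$ is free and its multiplicities are at least $m$. So
$\Delta_Y(m)\geq0$ by Theorem \ref{thm:key}. If $Y$ has codimension two in
$H_0$, then $\Delta_Y$ is a constant, and these constants add up to $\delta$ by
(\ref{eq:gamma}). Hence the terms with $Y\neq0$ in Lemma \ref{lem:conv} have sum
$\succeq\delta(m-t)^{\ell-2}$. The term with $Y=0$ is the constant $\Delta(m)$,
which is at least $-\nu$ by Theorem \ref{thm:key}.
\owari

We come to the main theorem. Let $s_r$ denote the $r$-th elementary symmetric
polynomial.

\begin{Thm}\label{thm:main}
Let $\calA$ be an essential arrangement in $\bbK^{\ell+1}$ $(\ell\geq2)$. Suppose
that $(\calA'',\bfk)$ is free with multiexponents $(d_1,\dots,d_\ell)$, and that
all its multiplicities are at least $m\geq1$. Put
$\delta=b_2-s_2(d_1,\dots,d_\ell)$. Then $\delta\geq0$ and
\begin{equation}\label{eq:main}
(-1)^\ell\chi_0(\calA,t)\ \succeq\ \prod_{i=1}^\ell(d_i-t)+\delta\,(m-t)^{\ell-2}.
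\end{equation}
In particular, (\ref{eq:intro}) holds for all real $t\leq m$, and
\begin{equation}\label{eq:betti}
b_r\ \geq\ s_r(d_1,\dots,d_\ell)+\binom{\ell-2}{r-2}m^{r-2}\,\delta
\qquad(2\leq r\leq\ell).
\end{equation}
Moreover, the following conditions are equivalent.
\begin{itemize}
\item[{\normalfont(a)}] $\calA$ is free.
\item[{\normalfont(b)}] $\chi_0(\calA,t)=\prod_{i=1}^\ell(t-d_i)$ for some real
number $t<m$.
\item[{\normalfont(c)}] $b_r=s_r(d_1,\dots,d_\ell)$ for some $r$ with
$2\leq r\leq\ell$.
\end{itemize}
\end{Thm}

\pf
Here $\chi(\calA'',\bfk,t)=\prod_i(t-d_i)$ and $\nu=0$, so (\ref{eq:main}) is
Proposition \ref{prop:locfree}. A polynomial with nonnegative coefficients in
$m-t$ also has nonnegative coefficients in $-t$. Comparing the coefficients of
$(-t)^{\ell-r}$ gives (\ref{eq:betti}).

By Theorem \ref{thm:ay} (i), (a) implies (b) and (c). Conversely, (b) gives
$\delta\leq0$ by (\ref{eq:intro}), and (c) gives $\delta\leq0$ by
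(\ref{eq:betti}). In either case $\calA$ is free by Theorem \ref{thm:ay} (ii).
\owari

Applying the theorem to each $\calA_Y/Y$ and using (\ref{eq:gamma}), we obtain
a local version. For $r=2$ its hypothesis is automatic, and it is then
contained in \cite[Theorem 5.1]{ay}.

\begin{Cor}
Let $2\leq r\leq\ell$. Suppose that $(\calA''_Y,\bfk)$ is free for all
$Y\in L_{\calA''}$ of codimension $r$ in $H_0$. Then $b_r\geq\sigma_r$, with
equality if and only if $\calA_Y$ is free for all these $Y$.
\end{Cor}

The next example shows that the bounds and the range of $t$ in Theorem
\ref{thm:main} are optimal.

\begin{Example}
\normalfont
Take three families of $m$ parallel lines in $\bbK^2$, with no three lines
through a point. Let $\decone\calA$ be the product of this arrangement with
$\ell-2$ copies of the arrangement of $m$ points on a line. Then
$$
\chi_0(\calA,t)=(t^2-3mt+3m^2)(t-m)^{\ell-2}.
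$$
The restricted multiarrangement is free with multiexponents
$(d_1,d_2,m,\dots,m)$, where $d_1+d_2=3m$. Hence $\delta=3m^2-d_1d_2>0$, and
$\calA$ is not free. Equality holds in (\ref{eq:main}) and (\ref{eq:betti}). For
$\ell\geq3$, the equation in (b) holds at $t=m$.
\end{Example}

The multiexponents are always at least $m$, but the smallest of them cannot take
the place of $m$.

\begin{Example}
\normalfont
Let $\decone\calA$ consist of the twelve planes $x_i-x_j=\pm1$
$(1\leq i<j\leq4)$ in $\bbK^4/\bbK(1,1,1,1)$. The restricted multiarrangement is
the Coxeter arrangement $A_3$ with multiplicity two, which is free with
multiexponents $(4,4,4)$ \cite{ter-multi}. The subsets that occur in
(\ref{eq:whitney}) correspond to forests on four vertices with arbitrary signs,
and to the three $4$-cycles with six choices of signs each. So
$b_2=15\cdot4=60$ and $b_3=16\cdot8-3\cdot6=110$. Thus $\Delta(t)=46-12t$, which
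changes sign at $t=23/6<4$.
\end{Example}

\section{Non-free restricted multiarrangements}
\label{sec:nonfree}

We now show that the correction term $\nu$ in Proposition \ref{prop:locfree}
cannot be omitted. In particular, the inequality $b_r\geq\sigma_r$, proved in
\cite{ay} for $r=2$ and in \cite{abe-eta} in the tame case, does not hold in
general.

\begin{Thm}\label{thm:counter}
For every $\ell\geq3$ there are an essential arrangement $\calA$ in
$\bbK^{\ell+1}$ and a hyperplane $H_0\in\calA$ such that $b_r<\sigma_r$ for all
$3\leq r\leq\ell$. For $\ell=3$, one can arrange that equality holds in
Proposition \ref{prop:locfree} with $\nu=1$.
\end{Thm}

\pf
First let $\ell=3$. Use coordinates $(z,a,b,c)$, put $H_0=\{z=0\}$, and define
$\calA$ by
\begin{equation}\label{eq:bracelet}
z\,a(a+z)\,b(b+z)\,c\,(a+c)(b+c)(a+b+c+z)=0 .
\end{equation}
We compute $\chi_0$ by counting the points of the complement of $\decone\calA$
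over a large prime field $\mathbb{F}_q$. We need $a,b\notin\{0,-1\}$ and
$c\notin\{0,-a,-b,-a-b-1\}$. The only possible coincidences among the last four
values are the second with the third, when $a=b$, and the first with the fourth,
when $a+b=-1$. So there are $(q-2)^2(q-4)+2(q-2)$ points, and
$$
\chi_0(\calA,t)=t^3-8t^2+22t-20 .
$$

Put $s=a+b+c$. The restricted multiarrangement is $a^2b^2c\,(a+c)(b+c)s$. Write
a vector field satisfying the conditions for $a^2$, $b^2$ and $c$ as
$\theta=a^2f\partial_a+b^2g\partial_b+ch\partial_c$. The conditions for $a+c$
and $b+c$ say that
$$
h=af+(a+c)u=bg+(b+c)v
$$
for some $u,v\in\bar S$. Then $\theta(s)\equiv ab(u+v)$ modulo $s$, so the last
condition says that $u+v=sw$ for some $w\in\bar S$. Eliminating $h$ and $v$, we
identify $D^1(\calA'',\bfk)$ with the module of
$(f,g,u,w)\in\bar S(-2)^3\oplus\bar S(-3)$ such that
$$
af-bg+(a+b+2c)u-(b+c)sw=0 .
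$$
The forms $a$, $b$ and $a+b+2c$ generate the maximal ideal of $\bar S$. Therefore
$$
D^1(\calA'',\bfk)\cong\bar S(-3)\oplus N,\qquad
N=\ker\bigl(\bar S(-2)^3\to\bar S(-1)\bigr),
$$
where the map is given by three independent linear forms. By the Koszul complex,
$N$ is also the cokernel of $\bar S(-4)\to\bar S(-3)^3$. It follows that
$P(N,x)=(3x^3-x^4)/(1-x)^3$ and $\Hom(N,\bar S)\cong N(5)$. Since
$D^3(\calA'',\bfk)\cong\bar S(-8)$, we get
$$
D^2(\calA'',\bfk)\cong\bar S(-5)\oplus N(-3).
$$
With $y=t(x-1)-1$, this gives
$$
\Psi(\calA'',\bfk;x,t)
=\frac{1+x^3y}{1-x}\cdot\frac{1+(3x^3-x^4)y+x^5y^2}{(1-x)^2}.
$$
As $x\to1$, the two factors tend to $3-t$ and $t^2-5t+7$. Hence
$$
\chi(\calA'',\bfk,t)=t^3-8t^2+22t-21 .
$$
Thus $b_3=20<21=\sigma_3$, and we have $\delta=0$ and $\Delta(t)=-1$. By
reflexivity, only the term $p=q=2$ contributes to (\ref{eq:nu}). So
$\nu=\dim\rmH^2_\frm(N)=1$, and equality holds in Proposition
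\ref{prop:locfree}.

For $\ell>3$, take the product of $\decone\calA$ with $\ell-3$ copies of the
arrangement of one point on a line. Both characteristic polynomials are
multiplied by $(t-1)^{\ell-3}$. Hence $\Delta(t)=-(1-t)^{\ell-3}$, that is,
$b_r-\sigma_r=-\binom{\ell-3}{r-3}$.
\owari

The substitution $z=x_1$, $a=x_2+x_4$, $b=x_3+x_4$, $c=-x_2-x_3-x_4$ turns
(\ref{eq:bracelet}) into the arrangement of the nine forms
\begin{equation}\label{eq:d4}
x_i,\qquad x_i+x_4,\qquad x_i+x_j+x_4\qquad(i,j\in\{1,2,3\},\ i\neq j).
\end{equation}
This is the known non-tame ``bracelet'' arrangement (see \cite{wal}). Theorem
\ref{thm:counter} does not decide the separate question, recorded in
\cite{ay,abe-tame}, of whether $\sigma_r\geq0$ for every multiarrangement.

\section{Application}
\label{sec:app}

Consider an irreducible Coxeter arrangement in $\bbR^\ell$ $(\ell\geq2)$ with
exponents $(e_1,\dots,e_\ell)$ and Coxeter number $h$. An
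{\bf $m$-fold deformation} is an affine arrangement $\calB$ obtained by replacing
each reflecting hyperplane with $m$ distinct parallel translates, in arbitrary
positions. The restriction of the cone $\cone\calB$ to the hyperplane at infinity
is the Coxeter arrangement with constant multiplicity $m$. By Terao
\cite{ter-multi}, it is free with multiexponents
$$
d_i=\left\{\begin{array}{ll}
nh&\mbox{if }m=2n,\\
e_i+nh&\mbox{if }m=2n+1.
\end{array}\right.
$$
By Zaslavsky \cite{zas}, $\calB$ has $(-1)^\ell\chi(\calB,-1)$ chambers, of which
$(-1)^\ell\chi(\calB,1)$ are bounded. Theorem \ref{thm:main} at $t=\pm1$
therefore gives the following.

\begin{Thm}
An $m$-fold deformation $\calB$ has at least $\prod_i(d_i+1)$ chambers, with
equality if and only if $\cone\calB$ is free. It has at least $\prod_i(d_i-1)$
bounded chambers, and for $m\geq2$ equality again holds if and only if
$\cone\calB$ is free.
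\end{Thm}

For a crystallographic root system, the extended Shi arrangement $(m=2n)$ and the
extended Catalan arrangement $(m=2n+1)$ have free cones, by Yoshinaga's proof
\cite{yos} of the Edelman-Reiner conjecture. So the bounds are attained.

\begin{Cor}
Among all $m$-fold deformations of an irreducible Weyl arrangement, the extended
Shi or Catalan arrangement simultaneously minimizes the number of chambers, the
number of bounded chambers and every coefficient $b_r$.
\end{Cor}

In type $A$, lower bounds for the number of chambers of certain deformations
were obtained by means of parking functions in \cite{hp,maz}.

\begin{Rem}
\normalfont
These deformations need not be tame, so they are not covered by \cite{abe-eta}.
The forms (\ref{eq:d4}) are nine of the twelve positive roots of $D_4$. Move the
other three reflecting hyperplanes away from the origin. The cone over this
$1$-fold deformation has the bracelet as a localization. Since tameness passes
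to localizations, the cone is not tame.
\end{Rem}

\end{document}
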